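\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Jantzen coefficients and moved spaces]{Jantzen coefficients and moved spaces in Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiao and Zhang reduced the simplicity problem for generalized Verma modules to basic modules, classified the basic systems, bounded the Jantzen coefficients, and decided when these coefficients vanish in classical types. We give short proofs of all four results. The main tool is a lemma which attaches an irreducible root subsystem to any two proportional nonzero terms of Jantzen's sum. The relative sign of the terms is given by the parity of the rank of this subsystem. In particular, the bound on the coefficients, which previously rested on computer calculations in type $E$, is proved by hand.
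\end{abstract}

\maketitle

\section{Introduction}

Generalized Verma modules are the standard objects of the category $\caO^\frp$, the parabolic version \cite{R} of the category $\caO$ of \cite{BGG}. Jantzen \cite{J} showed that such a module is simple exactly when a certain signed sum of characters is zero. Xiao and Zhang \cite{XZ} studied the coefficients of this sum and proved four theorems, recalled below as Theorems A--D. The coefficients have also been used to find the blocks of $\caO^\frp$ \cite{X, HXZ} and to compute radical filtrations \cite{HX}. Our aim is to prove the four theorems in a shorter way, without a computer.

We begin with the statements. Let $\frg$ be a complex semisimple Lie algebra with Cartan subalgebra $\frh$, root system $\Phi$, positive roots $\Phi^+$, simple roots $\Delta=\{\alpha_1,\dots,\alpha_n\}$ and Weyl group $W$. A subset $I\subset\Delta$ gives a subsystem $\Phi_I$, its Weyl group $W_I$ and a parabolic subalgebra $\frp$. For $\lambda$ in
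\[
\Lambda_I^+=\{\lambda\in\frh^*\mid\langle\lambda,\alpha^\vee\rangle\in\bbZ^{>0}\text{ for all }\alpha\in I\},
\]
let $M_I(\lambda)=M(\lambda,\Phi_I,\Phi)$ be the generalized Verma module of highest weight $\lambda-\rho$. In the Grothendieck group of $\caO$, put $\theta(\nu)=\sum_{w\in W_I}\det(w)[M_\emptyset(w\nu)]$. Put also
\begin{align*}
\Psi_\lambda^+&=\{\beta\in\Phi^+\setminus\Phi_I\mid\langle\lambda,\beta^\vee\rangle\in\bbZ^{>0}\},\\
\Psi_\lambda^{++}&=\{\beta\in\Psi_\lambda^+\mid\langle s_\beta\lambda,\alpha\rangle\neq0\text{ for all }\alpha\in\Phi_I\}.
\end{align*}

\smallskip
\noindent{\bf Jantzen's criterion} (\cite[Corollar 1]{J}) For $\lambda\in\Lambda_I^+$, simplicity of $M_I(\lambda)$ is equivalent to the vanishing of $\sum_{\beta\in\Psi_\lambda^+}\theta(s_\beta\lambda)$.
\smallskip

The \emph{Jantzen coefficients} are the integers $c(\lambda,\mu)$ in the expansion
\[
\sum_{\beta\in\Psi_\lambda^+}\theta(s_\beta\lambda)=\sum_{\mu\in\Lambda_I^+}c(\lambda,\mu)[M_I(\mu)].
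\]
(In \cite{XZ} they are then extended by symmetry in $\lambda$ and $\mu$, which affects none of the statements.)

Let $\Phi_\lambda$ be the set of roots orthogonal to $\lambda$. The weight $\lambda\in\Lambda_I^+$ and the module $M_I(\lambda)$ are called \emph{basic} if $\Phi$ is irreducible, $\lambda$ is integral, and $\Phi_I$ and $\Phi_\lambda$ both have rank $n-1$. For arbitrary $\lambda\in\Lambda_I^+$, the reduction process of \cite{XZ}, recalled in \S3.1, attaches to each $\beta\in\Psi_\lambda^+$ a subsystem $\Phi(\beta)$ on which $\lambda$ restricts to a basic weight.

\smallskip
\noindent{\bf Theorem A} (Theorem \ref{thmA}) Simplicity of $M_I(\lambda)$ is equivalent to simplicity of all the basic modules $M(\lambda|_{\Phi(\beta)},\Phi_I\cap\Phi(\beta),\Phi(\beta))$, $\beta\in\Psi_\lambda^+$.
\smallskip

If $\lambda$ is basic, then $I=\Delta\setminus\{\alpha_i\}$ for some $i$, and $\lambda$ is conjugate to a positive integer multiple of a fundamental weight $\varpi_j$. A triple $(\Phi,i,j)$ arising in this way is a \emph{basic system}. Simple roots are numbered as in \cite{Bo}.

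\smallskip
\noindent{\bf Theorem B} (\S4.2) Every basic system of rank at least $3$ is among the following:
\begin{itemize}
\item[(1)] $(A_3,2,2)$, $(D_4,2,2)$, $(D_5,3,3)$;
\item[(2)] $(X_3,2,2)$, $(X_3,2,3)$, $(X_3,3,2)$, $(X_4,3,3)$, where $X$ is $B$ or $C$;
\item[(3)] $(E_6,4,4)$, $(E_7,4,4)$, $(E_7,4,5)$, $(E_7,5,4)$;
\item[(4)] $(E_8,3,4)$, $(E_8,4,3)$, and $(E_8,i,j)$ with $i,j\in\{4,5\}$;
\item[(5)] $(F_4,i,j)$ with $i,j\in\{2,3\}$.
\end{itemize}
In ranks $1$ and $2$ the list in \cite{XZ} contains all triples, so there is nothing to prove.

\smallskip
\noindent{\bf Theorem C} (Theorem \ref{thmC}) One always has $|c(\lambda,\mu)|\leq2$. If $\Phi$ has no component of type $E_7$ or $E_8$, then $|c(\lambda,\mu)|\leq1$.
\smallskip

For $\Phi=B_n$, $C_n$ or $D_n$ we use the usual coordinates $\lambda=\sum\lambda_ie_i$. Let $q_1<\dots<q_r$ be the indices of the simple roots outside $I$, and let $q_0=0$. We call the sets $\{q_{t-1}+1,\dots,q_t\}$, $1\leq t\leq r$, the \emph{segments}, and $T=\{q_r+1,\dots,n\}$ the \emph{tail}. Write $\lambda(S)=\{\lambda_l\mid l\in S\}$. Let $e_i^*$ stand for the root $e_i$ of $B_n$ or the root $2e_i$ of $C_n$.

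\smallskip
\noindent{\bf Theorem D} (\S5.2) Let $\Phi$ be classical, $\lambda\in\Lambda_I^+$, $\beta\in\Psi_\lambda^{++}$ and $\mu\in\Lambda_I^+\cap W_Is_\beta\lambda$. The coefficient $c(\lambda,\mu)$ vanishes exactly when one of the following holds for some segment $S$ and some $i\in S$ with $a=\lambda_i\in\frac12\bbZ^{>0}$ and $-a\notin\lambda(S)$:
\begin{itemize}
\item[(1)] $\Phi=B_n$ or $C_n$, $0\notin\lambda(S)$, $\lambda_k=a$ for some $k\in T$, and $\beta\in\{e_i^*,e_i+e_k\}$;
\item[(2)] $\Phi=B_n$ or $C_n$, $a\notin\lambda(T)$, $\lambda_j=0$ for some $j\in S$, and $\beta\in\{e_i^*,e_i+e_j\}$;
\item[(3)] $\Phi=D_n$, $\lambda_n=\lambda_j=0$ and $\lambda_k=a$ for some $j\in S$ and $k\in T$, and $\beta\in\{e_i+e_j,e_i+e_k\}$.
\end{itemize}
The statement in \cite{XZ} also asks that $a\in\bbZ$ in (2), in (3), and in (1) for $C_n$. This follows from $\lambda\in\Lambda_I^+$.
\smallskip

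In \cite{XZ}, Theorem A is assembled from four reduction lemmas. Three of them go back to \cite{J}, and the fourth is the new singular reduction. For Theorem C, all basic weights and all their Jantzen coefficients are listed, by computer in type $E$. For Theorem D, the reduction process is followed step by step in each classical type and compared with those lists. We neither use nor reproduce the lists.

Our starting point is the equation $s_\gamma\lambda=ws_\beta\lambda$ with $w\in W_I$, which says that two terms of Jantzen's sum agree up to the sign $\det w$. It can be written as $ws_\beta=s_\gamma u$, where $u$ fixes $\lambda$. The element $u$ already appears in the proof of the singular reduction in \cite{XZ}. We compare the moved spaces of the two sides, using facts familiar from the work of Carter \cite{C} and Brady--Watt \cite{BW}. This produces in one step an irreducible subsystem $\Sigma\subset\Phi(\beta)$ which contains $\beta$ and $\gamma$, and for which
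\[
\det w=(-1)^{\rank\Sigma-1}.
\]
Theorem A follows quickly. Moreover, two terms of equal sign force $\Sigma$ to have odd rank, and $E_7$ is the only exceptional root system of odd rank. Together with a parity argument which rules out three terms of equal sign, this gives Theorem C. Theorem B comes from a comparison of norms, and Theorem D from a direct comparison of coordinates. Jantzen's criterion is the only result on simplicity that we quote.

\begin{example}
Let $\Phi=E_7$ and $I=\Delta\setminus\{\alpha_4\}$. In the basis of fundamental weights take $\lambda=(1,2,2,-4,1,1,1)$, and let
\[
\beta=\alpha_1+\dots+\alpha_7,\qquad
\gamma=\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6+\alpha_7.
\]
Then $s_\beta\lambda=(-3,-2,2,0,1,1,-3)$ and $s_\gamma\lambda=(2,2,1,-4,1,1,1)=ws_\beta\lambda$, where $w=s_{\alpha_5}s_{\alpha_6}s_{\alpha_7}s_{\alpha_2}s_{\alpha_3}s_{\alpha_1}$. Here $\Sigma=E_7$ and the two terms have the same sign. This accounts for the entry $c_{3,4}=2$ in the table of \cite{XZ} for $(E_7,4,4)$.
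\end{example}

Section 2 fixes notation and collects the facts on moved spaces. The main lemma and Theorem A are proved in section 3, and Theorem B in section 4. Section 5 treats the classical types and proves Theorem D. Section 6 treats the exceptional types and proves Theorem C.

\section{Notations and preliminaries}

Throughout, $I\subset\Delta$ and $\lambda\in\Lambda_I^+$ are fixed.

\subsection{Subsystems}
Let $E=\bbR\Phi$. A \emph{subsystem} is a subset $\Sigma\subset\Phi$ which is stable under its own reflections, and $W(\Sigma)$ is the group they generate. The roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\in\bbZ$ form a subsystem $\Phi_{[\lambda]}$. We have
\[
\Phi_I\cup\Phi_\lambda\subset\Phi_{[\lambda]},\qquad
\Phi_I\cap\Phi_\lambda=\emptyset,
\]
and a root of $\Psi_\lambda^+$ lies neither in $\bbR\Phi_I$ nor in $\bbR\Phi_\lambda$.

Give a subsystem $\Sigma$ the positive system $\Sigma\cap\Phi^+$. Then $\Phi_I\cap\Sigma$ is generated by simple roots of $\Sigma$, since it consists of the roots of $\Sigma$ orthogonal to the dominant weight $\sum_{\alpha_i\notin I}\varpi_i$. Let $\lambda|_\Sigma$ be the orthogonal projection of $\lambda$ to $\bbC\Sigma$. All our definitions apply to the triple $(\lambda|_\Sigma,\Phi_I\cap\Sigma,\Sigma)$, which we call the \emph{restriction to $\Sigma$}.

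\subsection{Classes of roots}
Let $\beta\in\Psi_\lambda^+$. Since $\theta$ is alternating under $W_I$, we have $\theta(s_\beta\lambda)=0$ unless $\beta\in\Psi_\lambda^{++}$. In that case there is a unique $w_\beta\in W_I$ with $w_\beta s_\beta\lambda\in\Lambda_I^+$, and $\theta(s_\beta\lambda)=\det(w_\beta)[M_I(w_\beta s_\beta\lambda)]$ by \cite[Proposition 9.6]{H2}.

\begin{definition}
For $\beta,\gamma\in\Psi_\lambda^{++}$ write $\gamma\sim\beta$ if $s_\gamma\lambda\in W_Is_\beta\lambda$. The equivalence classes are simply called \emph{classes}. For $\gamma\sim\beta$ put $w_{\gamma\beta}=w_\gamma^{-1}w_\beta$, and let
\[
\sigma(\beta)=\sum_{\gamma\sim\beta}\det w_{\gamma\beta}.
\]
\end{definition}

Thus $c(\lambda,w_\beta s_\beta\lambda)=\det(w_\beta)\sigma(\beta)$, and all other coefficients $c(\lambda,\mu)$ are zero. Jantzen's criterion becomes
\begin{equation}\label{crit}
M_I(\lambda)\text{ is simple}\iff\sigma(\beta)=0\text{ for all }\beta\in\Psi_\lambda^{++}.
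\end{equation}

For given $\beta\in\Psi_\lambda^+$, all of this can be read from the solutions $(\gamma,w)$ of
\begin{equation}\label{main}
s_\gamma\lambda=ws_\beta\lambda,\qquad\gamma\in\Psi_\lambda^+,\quad w\in W_I.
\end{equation}
Indeed, $\beta\in\Psi_\lambda^{++}$ if and only if $(\beta,1)$ is the only solution with $\gamma=\beta$. In that case the solutions are the pairs $(\gamma,w_{\gamma\beta})$ with $\gamma\sim\beta$.

\begin{lemma}\label{res}
Let $\Sigma$ be a subsystem and $\beta\in\Psi_\lambda^+\cap\Sigma$. The solutions of \eqref{main} for the restriction to $\Sigma$ are those solutions $(\gamma,w)$ for $\lambda$ which have $\gamma\in\Sigma$ and $w\in W(\Phi_I\cap\Sigma)$.
\end{lemma}

\begin{proof}
The set $\Psi^+$ of the restriction is $\Psi_\lambda^+\cap\Sigma$, and $W(\Sigma)$ fixes $\lambda-\lambda|_\Sigma$.
\end{proof}

\subsection{Moved spaces}
The \emph{moved space} of $w\in W$ is $V(w)=(1-w)E$, the orthogonal complement of the fixed space of $w$ in $E$. The next lemma is well known (cf.\ \cite{C, BW}). Its proof uses the following theorem \cite[Theorem 1.12(d)]{H1}: the pointwise stabilizer in $W$ of a subset of $E$ is generated by the reflections it contains.

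\begin{lemma}\label{mov}
Let $w\in W$.
\begin{itemize}
\item[(1)] The subsystem $\Phi\cap V(w)$ spans $V(w)$, and $w\in W(\Phi\cap V(w))$.
\item[(2)] If $w\in W_I$, then $\Phi\cap V(w)\subset\Phi_I$. If $w\lambda=\lambda$, then $\Phi\cap V(w)\subset\Phi_\lambda$.
\item[(3)] An orthogonal map of a Euclidean space $U$ without nonzero fixed vectors has determinant $(-1)^{\dim U}$. In particular, $\det w=(-1)^{\dim V(w)}$.
\item[(4)] If $\beta$ is a root outside $V(w)$, then $V(ws_\beta)=V(s_\beta w)=V(w)\oplus\bbR\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The moved space of a product of reflections lies in the span of their roots. This gives the first part of (2). Together with the quoted theorem, applied to $V(w)^\perp$, it also gives (1). If $w\lambda=\lambda$, then $\langle\lambda,v-wv\rangle=0$ for all $v$, which completes (2). In (3), the eigenvalues other than $-1$ come in conjugate pairs.

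For (4), suppose that $ws_\beta v=v$. Then $s_\beta v-v=w^{-1}v-v$ lies in $\bbR\beta\cap V(w)=0$. So the fixed space of $ws_\beta$ is $V(w)^\perp\cap\beta^\perp$. The same holds for $s_\beta w=(w^{-1}s_\beta)^{-1}$.
\end{proof}

\begin{lemma}\label{hyp}
If a hyperplane of $\bbR\Sigma$ is spanned by roots of the subsystem $\Sigma$, then it contains all irreducible components of $\Sigma$ but one.
\end{lemma}

\begin{proof}
It is the direct sum of its intersections with the spans of the components.
\end{proof}

\section{Reduction to basic generalized Verma modules}

Here we recall the subsystems $\Phi(\beta)$, state Theorem A in its full form, and deduce it from the main lemma.

\subsection{The subsystems $\Phi(\beta)$}
Let $\beta\in\Psi_\lambda^+$. For a subsystem $\Sigma$ containing $\beta$, let $\Sigma_{\beta,0}$ be the irreducible component of $\beta$, and let
\[
\Sigma_{\beta,1}=\Sigma\cap\big(\bbQ(\Phi_I\cap\Sigma)+\bbQ\beta\big),\qquad
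\Sigma_{\beta,2}=\Sigma\cap\big(\bbQ(\Phi_\lambda\cap\Sigma)+\bbQ\beta\big).
\]
Following \cite{XZ}, start from $\Phi_{[\lambda]}$ and apply these operations cyclically in the order $0,1,0,2$. The resulting decreasing chain becomes constant, and its final value is $\Phi(\beta)$.

\begin{theorem}\label{thmA}
For $\beta\in\Psi_\lambda^+$ write $M_\beta=M(\lambda|_{\Phi(\beta)},\Phi_I\cap\Phi(\beta),\Phi(\beta))$. This module is basic, and the following are equivalent:
\begin{itemize}
\item[(i)] $M_I(\lambda)$ is simple;
\item[(ii)] $M_\beta$ is simple for every $\beta\in\Psi_\lambda^+$;
\item[(iii)] $M_\beta$ is simple for every $\beta\in\Psi_\lambda^{++}$.
\end{itemize}
\end{theorem}

Call a subsystem $\Sigma$ \emph{basic} if the restriction to $\Sigma$ is basic. This means that $\Sigma$ is irreducible, $\Sigma\subset\Phi_{[\lambda]}$, and both $\Phi_I\cap\Sigma$ and $\Phi_\lambda\cap\Sigma$ have rank equal to $\rank\Sigma-1$.

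\begin{lemma}\label{largest}
For $\beta\in\Psi_\lambda^+$, the subsystem $\Phi(\beta)$ is basic and contains every basic subsystem which contains $\beta$. Consequently $\Phi(\gamma)=\Phi(\beta)$ for all $\gamma\in\Psi_\lambda^+\cap\Phi(\beta)$.
\end{lemma}

\begin{proof}
Since $\beta\notin\bbR\Phi_I\cup\bbR\Phi_\lambda$, a subsystem of $\Phi_{[\lambda]}$ containing $\beta$ is basic exactly when none of the three operations changes it. So $\Phi(\beta)$ is basic. The operations preserve inclusions, so a basic subsystem containing $\beta$ lies in every term of the chain. Finally, for $\gamma\in\Psi_\lambda^+\cap\Phi(\beta)$ we get $\Phi(\beta)\subset\Phi(\gamma)$. Then $\beta\in\Phi(\gamma)$, which gives the opposite inclusion.
\end{proof}

\subsection{The main lemma}

\begin{lemma}\label{key}
Let $\beta\in\Psi_\lambda^+$ and let $(\gamma,w)$ be a solution of \eqref{main}. Then
\[
\Sigma=\Phi_{[\lambda]}\cap\big(V(w)+\bbR\beta\big)
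\]
is a basic subsystem containing $\beta$ and $\gamma$. Moreover,
\[
\Phi_I\cap\Sigma=\Phi\cap V(w),\qquad w\in W(\Phi_I\cap\Sigma),\qquad\det w=(-1)^{\rank\Sigma-1}.
\]
\end{lemma}

\begin{proof}
The element $u=s_\gamma ws_\beta$ fixes $\lambda$. By Lemma \ref{mov}(1) and (2), $V(w)$ is spanned by roots of $\Phi_I$, and $V(u)$ by roots of $\Phi_\lambda$. So neither space contains $\beta$ or $\gamma$. Since $ws_\beta=s_\gamma u$, Lemma \ref{mov}(4) gives
\[
V(w)\oplus\bbR\beta=V(u)\oplus\bbR\gamma.
\]
Call this space $V$. We see that $\Sigma$ contains $\beta$ and $\gamma$, and that it spans $V$.

The subspace $V\cap\bbR\Phi_I$ contains the hyperplane $V(w)$ of $V$ but not $\beta$, so it equals $V(w)$. In the same way $V\cap\bbR\Phi_\lambda=V(u)$. Therefore $\Phi_I\cap\Sigma=\Phi\cap V(w)$ and $\Phi_\lambda\cap\Sigma=\Phi\cap V(u)$, and both have rank equal to $\rank\Sigma-1$. The assertions on $w$ now follow from Lemma \ref{mov}(1) and (3).

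By Lemma \ref{hyp}, each of $V(w)$ and $V(u)$ contains all components of $\Sigma$ except the component of $\beta$. Any other component would thus lie in $\Phi_I\cap\Phi_\lambda=\emptyset$. Hence $\Sigma$ is irreducible.
\end{proof}

\begin{cor}\label{inv}
Let $\beta\in\Psi_\lambda^+$. Restriction to $\Phi(\beta)$ does not change whether $\beta$ belongs to $\Psi^{++}$. If it does belong, then its class, the elements $w_{\gamma\beta}$ and the number $\sigma(\beta)$ are unchanged as well.
\end{cor}

\begin{proof}
By Lemmas \ref{key} and \ref{largest}, every solution of \eqref{main} has $\gamma\in\Phi(\beta)$ and $w\in W(\Phi_I\cap\Phi(\beta))$. By Lemma \ref{res}, the set of solutions is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\beta\in\Psi_\lambda^+$. By Lemma \ref{largest}, $M_\beta$ is basic, and $\Phi(\gamma)=\Phi(\beta)$ for every $\gamma\in\Psi_\lambda^+\cap\Phi(\beta)$. Apply Corollary \ref{inv} to these $\gamma$, and \eqref{crit} to $M_\beta$. It follows that $M_\beta$ is simple if and only if $\sigma$ vanishes on $\Psi_\lambda^{++}\cap\Phi(\beta)$. Since $\beta\in\Phi(\beta)$, each of (i), (ii) and (iii) says that $\sigma$ vanishes on $\Psi_\lambda^{++}$.
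\end{proof}

\section{Classification of basic systems}

In this section $\lambda$ is basic, with basic system $(\Phi,i,j)$. After dividing by a positive integer we may assume that $\lambda\in W\varpi_j$. This changes neither the condition $\lambda\in\Lambda_I^+$ nor the set $\Psi_\lambda^{++}$.

\subsection{A norm inequality}
Let $\rho_i$ be half the sum of the positive roots of $\Phi_I$, where $I=\Delta\setminus\{\alpha_i\}$. Part (1) of the next lemma is the duality of \cite{BN}, also used in \cite{XZ}. Part (2) takes the place of an inequality on heights of roots in \cite{XZ}.

\begin{lemma}\label{norm}
\begin{itemize}
\item[(1)] The triple $(\Phi,j,i)$ is a basic system too.
\item[(2)] We have $|\rho_i|^2\leq|\varpi_j|^2$. The inequality is strict if $\Psi_\lambda^{++}\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $\lambda=x\varpi_j$ with $x\in W$, and let $J=\Delta\setminus\{\alpha_j\}$. Since $\Phi_I\cap x\Phi_J=\emptyset$, no root of $\Phi_J$ is orthogonal to $x^{-1}\varpi_i$. So some $W_J$-conjugate of this weight lies in $\Lambda_J^+$.

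(2) Let $\nu\in W\varpi_j\cap\Lambda_I^+$. Then $\langle\nu-\rho_i,\alpha\rangle\geq0$ for all $\alpha\in I$, so $\langle\nu-\rho_i,\rho_i\rangle\geq0$. Hence
\[
|\varpi_j|^2=|\nu|^2\geq|\rho_i|^2+|\nu-\rho_i|^2.
\]
If $\beta\in\Psi_\lambda^{++}$, we may take for $\nu$ either $\lambda$ or $w_\beta s_\beta\lambda$. These differ modulo $\bbR\Phi_I$, so one of them is not $\rho_i$.
\end{proof}

Table \ref{tab} gives the norms in types $E$ and $F$, when long roots have squared length $2$. In type $E$, the $|\varpi_i|^2$ are the diagonal entries of the inverse Cartan matrix, and a component of $\Phi_I$ of rank $l$ and Coxeter number $h$ contributes $lh(h+1)/12$ to $|\rho_i|^2$. The values for $F_4$ are read from the plates in \cite{Bo}. A tilde marks a component made of short roots.

\begin{table}[ht]\footnotesize
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|cccccccc|}
\hline
 & $i$ & 1&2&3&4&5&6&7&8\\
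\hline
 & $\Phi_I$ & $D_5$&$A_5$&$A_1A_4$&$A_1A_2A_2$&$A_1A_4$&$D_5$&&\\
$E_6$ & $|\rho_i|^2$ & 30&35/2&21/2&9/2&21/2&30&&\\
 & $|\varpi_i|^2$ & 4/3&2&10/3&6&10/3&4/3&&\\
\hline
 & $\Phi_I$ & $D_6$&$A_6$&$A_1A_5$&$A_1A_2A_3$&$A_2A_4$&$A_1D_5$&$E_6$&\\
$E_7$ & $|\rho_i|^2$ & 55&28&18&15/2&12&61/2&78&\\
 & $|\varpi_i|^2$ & 2&7/2&6&12&15/2&4&3/2&\\
\hline
 & $\Phi_I$ & $D_7$&$A_7$&$A_1A_6$&$A_1A_2A_4$&$A_3A_4$&$A_2D_5$&$A_1E_6$&$E_7$\\
$E_8$ & $|\rho_i|^2$ & 91&42&57/2&25/2&15&32&157/2&399/2\\
 & $|\varpi_i|^2$ & 4&8&14&30&20&12&6&2\\
\hline
 & $\Phi_I$ & $C_3$&$A_1\tilde A_2$&$\tilde A_1A_2$&$B_3$&&&&\\
$F_4$ & $|\rho_i|^2$ & 7&3/2&9/4&35/4&&&&\\
 & $|\varpi_i|^2$ & 2&6&3&1&&&&\\
\hline
\end{tabular}
\medskip
\caption{Norms in types $E$ and $F$}\label{tab}
\end{table}

\subsection{Proof of Theorem B}
By Lemma \ref{norm}(1), any restriction found for $i$ applies also to $j$.

In type $E$, the pairs with $|\rho_i|^2\leq|\varpi_j|^2$ in Table \ref{tab} are exactly the listed ones. In type $F_4$ the inequality forces $i\in\{2,3\}$.

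In type $A_n$, the $n+1$ coordinates of $\lambda$ take two values. The first $i$ of them decrease strictly, and so do the last $n+1-i$. For $n\geq3$ this forces $n=3$ and $i=2$.

In the other classical types, all coordinates of $\lambda$ lie in $\{a,0,-a\}$ for one $a>0$. For $B_n$ and $C_n$ we have $\lambda_1>\dots>\lambda_i$ and $\lambda_{i+1}>\dots>\lambda_n>0$, so $n-1\leq i\leq3$. The case $n=i=j=3$ is impossible, because $i=3$ requires a zero coordinate and $\varpi_3$ has none. For $D_n$ with $n\geq4$, the case $i\geq n-1$ would give $\lambda_1>\dots>\lambda_{n-1}>\pm\lambda_n$ for one of the signs, which is impossible. So $\lambda_1>\dots>\lambda_i$ and $\lambda_{i+1}>\dots>\lambda_{n-1}>|\lambda_n|$, whence $i=n-2\leq3$. \qed

\section{Jantzen coefficients in classical types}

We now let $\Phi$ be classical and $\lambda\in\Lambda_I^+$ arbitrary, and we list all classes. The results of sections 3 and 4 are not needed. Following the coordinates in order to cancel terms of a Jantzen sum is a familiar method; see for instance \cite{DT} for Weyl modules.

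\subsection{The classes}
In type $D_n$ the tail has one element when $\alpha_{n-1}\notin I$ and $\alpha_n\in I$. The diagram automorphism turns this into a case with empty tail, and condition (3) of Theorem D fails in both cases. So we assume $|T|\neq1$ in type $D$.

The group $W_I$ permutes the coordinates within each segment. On the tail it acts by signed permutations, with an even number of sign changes in type $D$. Within a segment, the coordinates of $\lambda$ decrease by positive integers. In the tail they lie in $\frac12\bbZ$ (in $\bbZ$ for $C_n$) and have distinct absolute values. They are positive, except possibly for $\lambda_n$ in type $D$. In type $A$ we regard every block of coordinates as a segment.

\begin{theorem}\label{classes}
In type $A$ every class is a single root. In types $B$, $C$, $D$, let $i$ be an index in a segment $S$ such that $a=\lambda_i\in\frac12\bbZ^{>0}$ and $-a\notin\lambda(S)$. Let $j$ denote the index in $S$ with $\lambda_j=0$, and $k$ the index in $T$ with $\lambda_k=a$, when they exist. As $i$ varies, the classes with more than one element are the following:
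\begin{itemize}
\item[(1)] $\{e_i^*,\,e_i+e_k\}$ in types $B$, $C$, if $k$ exists and $j$ does not;
\item[(2)] $\{e_i^*,\,e_i+e_j\}$ in types $B$, $C$, if $j$ exists and $k$ does not;
\item[(3)] $\{e_i+e_j,\,e_i+e_k\}$ in type $D$, if $j$ and $k$ exist and $\lambda_n=0$;
\item[(4)] $\{e_i^*,\,e_i+e_j,\,e_i+e_k\}$ in types $B$, $C$, if $j$ and $k$ exist.
\end{itemize}
The function $\sigma$ is $0$ on the classes $(1)$--$(3)$, and $\pm1$ on all other classes.
\end{theorem}

\begin{proof}
We first check that each listed set lies in a class. Its roots belong to $\Psi_\lambda^+$, since $a$ is an integer whenever $j$ exists, and also when $k$ exists in type $C$. Let $\lambda'=s_{e_i}\lambda$. No root of $\Phi_I$ is orthogonal to $\lambda'$, because $-a\notin\lambda(S)$. We have
\begin{equation}\label{three}
s_{e_i^*}\lambda=\lambda',\qquad s_{e_i+e_j}\lambda=s_{e_i-e_j}\lambda',\qquad s_{e_i+e_k}\lambda=s_{e_k}\lambda'.
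\end{equation}
Here $s_{e_i-e_j}\in W_I$, and $s_{e_k}\in W_I$ in types $B$ and $C$. In case (3) we replace $s_{e_k}$ by $s_{e_k}s_{e_n}\in W_I$, which has the same effect on $\lambda'$ and has determinant $1$. So each set lies in a class. Its roots contribute to $\sigma$ with opposite signs in (1)--(3), and with signs $\pm(1,-1,-1)$ in (4).

It remains to show that a class with more than one element lies in one of the listed sets. If $\gamma\sim\beta$, then $\langle\lambda,\gamma^\vee\rangle\gamma\equiv\langle\lambda,\beta^\vee\rangle\beta$ modulo $\bbR\Phi_I$. Modulo $\bbR\Phi_I$, the $e_l$ with $l\in T$ vanish, the $e_l$ with $l$ in a segment $S$ become one vector $f_S$, and the $f_S$ are independent. So either all roots of a class reduce to the same vector $f_S\pm f_{S'}$, with $S$ preceding $S'$, or all reduce to positive multiples of the same $f_S$. In either case form the element
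\[
d=\sum_{l\in S}\big([\lambda_l]-[(s_\beta\lambda)_l]\big)
\]
of the free abelian group with basis $\{[z]\mid z\in\bbC\}$. It depends only on the class of $\beta$, since $W_I$ permutes the coordinates in $S$.

In the first case $\beta=e_i\pm e_l$ with $i\in S$ and $l\in S'$, and $d=[\lambda_i]-[\mp\lambda_l]$. The two terms do not cancel, as $\langle\lambda,\beta\rangle\neq0$. So $d$ determines $i$ and $l$, and the class is a single root. This settles type $A$.

In the second case there are three kinds of roots:
\[
\begin{array}{ll}
\beta=e_i^*\quad(i\in S), & d=[\lambda_i]-[-\lambda_i];\\[2pt]
\beta=e_i+e_j\quad(i,j\in S,\ i<j),\qquad & d=[\lambda_i]+[\lambda_j]-[-\lambda_i]-[-\lambda_j];\\[2pt]
\beta=e_i\pm e_k\quad(i\in S,\ k\in T), & d=[\lambda_i]-[\mp\lambda_k].
\end{array}
\]
For the second kind, $\lambda_i\pm\lambda_j$ are positive integers. So if $\lambda_j\neq0$, then $d$ has four distinct terms and determines $\beta$. In all remaining cases $d=[a]-[b]$ with $a=\lambda_i\neq b$, and $d$ determines $i$.

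Suppose that $b\neq-a$. Then all roots of the class are of the third kind, and $|\lambda_k|=|b|$ determines $k$. A class with two elements would have to be $\{e_i+e_k,e_i-e_k\}$ with $\lambda_k=0$, so the type would be $D$. But in type $D$ the product of the tail coordinates is $W_I$-invariant, and it takes opposite nonzero values on $s_{e_i+e_k}\lambda$ and $s_{e_i-e_k}\lambda$. So the class is a single root.

Suppose finally that $b=-a$. Then $\langle\lambda,\beta^\vee\rangle$ is $a$ or $2a$, so $a\in\frac12\bbZ^{>0}$. Also $-a\notin\lambda(S)$, since $s_\beta\lambda$ has distinct coordinates in $S$. The class can only contain $e_i^*$, the root $e_i+e_j$ with $\lambda_j=0$, and the root $e_i\pm e_k$ with $\pm\lambda_k=a$. In types $B$ and $C$ we have $\lambda_k>0$, so a class with more than one element lies in (1), (2) or (4). In type $D$ such a class must be $\{e_i+e_j,e_i\pm e_k\}$. The first reflection keeps the product of the tail coordinates of $\lambda$, and the second changes its sign. So this product is zero. Hence $\lambda_n=0$, $k<n$ and $\lambda_k>0$, which is (3).
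\end{proof}

\subsection{Proof of Theorem D}
We have $c(\lambda,\mu)=\pm\sigma(\beta)$, and the three conditions of Theorem D say that $\beta$ lies in a class of the form (1), (2) or (3) of Theorem \ref{classes}. \qed

\smallskip
Combining this with \eqref{crit}, we recover the simplicity criteria of \cite{XZ} for types $B$, $C$, $D$ and that of \cite[Satz 4]{J} for type $A$.

\begin{cor}
For classical $\Phi$, the module $M_I(\lambda)$ is simple if and only if each root of $\Psi_\lambda^{++}$ satisfies one of the three conditions of Theorem D.
\end{cor}

\section{Jantzen coefficients in exceptional types}

We finish with a slightly sharper form of Theorem C, valid for every $\Phi$ and every $\lambda\in\Lambda_I^+$.

\begin{theorem}\label{thmC}
Let $\beta\in\Psi_\lambda^{++}$. The class of $\beta$ has at most four elements, and $|\sigma(\beta)|\leq2$. If $|\sigma(\beta)|=2$, then $\Phi(\beta)$ has a subsystem of type $E_7$.
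\end{theorem}

This implies Theorem C. Indeed, irreducible subsystems of classical root systems are classical, so a subsystem of type $E_7$ can only lie in a component of type $E_7$ or $E_8$.

Call $\{\beta,\gamma\}$ an \emph{even pair} if $\gamma\sim\beta$, $\gamma\neq\beta$ and $\det w_{\gamma\beta}=1$.

\begin{lemma}\label{even}
Let $\{\beta,\gamma\}$ be an even pair, let $w=w_{\gamma\beta}$, and let $\Sigma$ be as in Lemma \ref{key}. Then one of the following holds.
\begin{itemize}
\item[(a)] $\Sigma$ is of type $B$ or $C$ and has rank at least $3$, and $w$ is the product of a reflection in a long root and a reflection in a short root. Moreover, there is a root $\delta\sim\beta$ with $\det w_{\delta\beta}=-1$.
\item[(b)] $\Sigma$ is of type $E_7$, and $\Phi\cap V(w)$ is of type $A_1A_2A_3$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{key}, $\Sigma$ is irreducible of odd rank. So it is classical or of type $E_7$. By Lemmas \ref{key} and \ref{res}, $\{\beta,\gamma\}$ is also an even pair for the restriction to $\Sigma$, with the same $w$.

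If $\Sigma$ is classical, Theorem \ref{classes} and \eqref{three} show that the pair is $\{e_i+e_j,e_i+e_k\}$ in a class of the form (4), and that $w=s_{e_k}s_{e_i-e_j}$. Thus (a) holds with $\delta=e_i^*$, by Lemma \ref{res} again.

If $\Sigma$ is of type $E_7$, apply Lemma \ref{norm}(2) to the restriction. The inequality is strict, so $|\rho_i|^2<12$. By Table \ref{tab}, $\Phi_I\cap\Sigma=\Phi\cap V(w)$ is of type $A_1A_2A_3$.
\end{proof}

\begin{lemma}\label{triple}
If $\Phi$ is exceptional and $\lambda$ is basic, there are no three roots of which any two form an even pair.
\end{lemma}

\begin{proof}
We may assume that an even pair exists. By Lemma \ref{even}, $\Phi$ is then $F_4$, $E_7$ or $E_8$. It suffices to find a homomorphism $\chi:W_I\to\{\pm1\}$ such that $\chi(w_{\gamma\beta})=-1$ for every even pair. For three such roots $\beta,\gamma,\delta$, the identity $w_{\delta\beta}=w_{\delta\gamma}w_{\gamma\beta}$ would then give $-1=1$.

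In $F_4$ every even pair satisfies (a). We take for $\chi$ the character of $W$ which is $-1$ on reflections in long roots and $1$ on reflections in short roots.

In $E_7$ and $E_8$ every even pair satisfies (b). In $E_7$ this means that $\Sigma=\Phi$ and that $\Phi_I=\Phi\cap V(w)$ is of type $A_1A_2A_3$. In $E_8$, Theorem B shows that $\Phi_I$ is of type
\[
A_1A_6,\qquad A_1A_2A_4\qquad\text{or}\qquad A_3A_4.
\]
In each of these four cases let $\Phi_0$ be the component written first. Its rank is odd. We claim that $\Phi_0\subset V(w)$ for $w=w_{\gamma\beta}$ and every even pair $\{\beta,\gamma\}$. This is clear in $E_7$. In $E_8$, the space $V(w)$ is a hyperplane of $\bbR\Phi_I$ spanned by roots of $\Phi_I$, so by Lemma \ref{hyp} it contains all components but one. The exception must be $A_6$ or $A_4$, since neither is a subsystem of $A_1A_2A_3$. This proves the claim.

Now let $\chi$ be the determinant of the action of $W_I$ on $\bbR\Phi_0$. By the claim, $w$ fixes no nonzero vector of $\bbR\Phi_0$. So $\chi(w)=-1$ by Lemma \ref{mov}(3).
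\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Corollary \ref{inv} we may restrict to $\Phi(\beta)$, and so assume that $\lambda$ is basic. If $\Phi$ is classical, Theorem \ref{classes} applies. Otherwise, divide the roots $\gamma\sim\beta$ into two sets according to the sign $\det w_{\gamma\beta}$. Any two roots of the same set form an even pair, so each set has at most two elements by Lemma \ref{triple}. Hence the class has at most four elements and $|\sigma(\beta)|\leq2$. If $|\sigma(\beta)|=2$, the class consists of a single even pair. This excludes case (a) of Lemma \ref{even}, and case (b) provides a subsystem of type $E_7$.
\end{proof}

\end{document}
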